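\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\Ptop}{P_{\mathrm{top}}}
\newcommand{\Pvar}{P_{\mathrm{var}}}
\newcommand{\PGur}{P_{\mathrm{Gur}}}
\newcommand{\hKS}{h_{KS}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bX}{\overline{X}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\tilde}{\widetilde}
\DeclareMathOperator{\gr}{gr}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
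\newtheorem{rema}[theo]{Remark}

\title{Pressure and escape of mass in negative curvature\\ without pinching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider geodesic flows of negatively curved manifolds, with no pinching assumption, and more generally of quotients of proper CAT(0) spaces without flat strips. For a uniformly continuous potential, we localize the geometric, Gurevi\v{c} and variational pressures near an invariant measure of mass at most one. We show that the three local pressures coincide, and we compute them.

At the zero measure, this extends the theorem of Gou\"ezel, Schapira and Tapie on pressures at infinity. At the other measures, it gives the sharp inequality for escape of mass conjectured by Velozo, and a large deviation principle for periodic orbits. Examples show that neither the uniform continuity nor the absence of flat strips can be dropped.
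\end{abstract}

\section{Introduction}

On a compact negatively curved manifold, the pressure $\Ptop(F)$ of a potential $F$ for the geodesic flow can be obtained in three ways: by counting orbit points of the fundamental group $\Gamma$, by counting periodic orbits, or by maximizing the \emph{free energy} $\hKS(\nu)+\int F\dd\nu$ over invariant probability measures. Moreover, the free energy is upper semicontinuous. On a noncompact manifold with pinched negative curvature, the three pressures $\delta_\Gamma(F)$, $\PGur(F)$ and $\Pvar(F)$ still agree~\cite{OP,PPS}. However, a sequence of measures may lose mass, and take some free energy away with it.

To quantify this loss, Gou\"ezel, Schapira and Tapie~\cite{GST} introduced three \emph{pressures at infinity} $\delta_\Gamma^\infty(F)$, $\PGur^\infty(F)$ and $\Pvar^\infty(F)$. Their main theorem \cite[Thm~1.2]{GST} states that these have a common value $\Ptop^\infty(F)$ when the curvature is pinched with bounded derivative and $F$ is H\"older-continuous. They also prove \cite[Thm~1.3]{GST} that if invariant probability measures $\nu_n$ converge vaguely to $\lambda\nu$, where $\nu$ is a probability measure and $0\le\lambda\le1$, then
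\[
\limsup_{n\to\infty}\Big(\hKS(\nu_n)+\int F\dd\nu_n\Big)\le\lambda\Ptop(F)+(1-\lambda)\Ptop^\infty(F).
\]
This bound does not depend on $\nu$. They ask whether $\Ptop(F)$ can be replaced by the free energy of $\nu$, referring to a conjecture of Velozo \cite[Conj.~5.5]{Vel}. In pinched curvature, this was obtained for potentials tending to $0$ at infinity in~\cite{RV,Vel}, following work on homogeneous spaces~\cite{EKP}.

The goal of this paper is to prove one identity which contains both the theorem and the conjectured inequality, and to do so with no uniform bound on the curvature.

\medskip
{\bf Standing assumptions.} {\em The group $\Gamma$ acts properly by isometries on a proper CAT(0) space $X$, possibly with fixed points, and $M=X/\Gamma$. Let $\tilde\Omega$ be the set of geodesic lines with both endpoints in the limit set $\Lambda$ of $\Gamma$, and $\Omega=\tilde\Omega/\Gamma$. We assume that
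\begin{enumerate}
\item[(A1)] $\Gamma$ is nonelementary: it contains two hyperbolic isometries whose axes have no common endpoint;
\item[(A2)] no line of $\tilde\Omega$ bounds a flat strip.
\end{enumerate}
A \emph{potential} is a map $F:\Omega\to\R$, possibly unbounded, whose lift to $\tilde\Omega$ is uniformly continuous.}

\medskip
Assumption (A2) holds for all complete manifolds and good orbifolds of negative curvature, even if the curvature approaches $0$ and $-\infty$. It also holds for all proper CAT($-1$) spaces. The topological entropy $\delta_\Gamma(0)$ may be infinite. Precise definitions of the pressures are given in Section~\ref{sec:def}. They reduce to those of~\cite{GST} in the setting of that paper.

\begin{theo}\label{th:infinity}
For every potential $F$, we have $\delta_\Gamma(F)=\PGur(F)=\Pvar(F)$ and
\[
\delta_\Gamma^\infty(F)=\PGur^\infty(F)=\Pvar^\infty(F).
\]
These common values, finite or not, are denoted by $\Ptop(F)$ and $\Ptop^\infty(F)$.
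\end{theo}

Let $\mu$ be a measure of mass at most $1$. Keeping only those orbit segments, periodic orbits or invariant measures which are vaguely close to $\mu$, we get three \emph{local pressures} $\delta_\Gamma(F;\mu)$, $\PGur(F;\mu)$ and $\Pvar(F;\mu)$. Their maxima over $\mu$ are the usual pressures, and their values at $\mu=0$ turn out to be the pressures at infinity. For an invariant probability measure $\nu$, set
\[
P_\nu(F)=\inf_{\phi\in C_c(\Omega)}\Big(\Ptop(F+\phi)-\int\phi\dd\nu\Big).
\]
We write $F^\pm=\max(\pm F,0)$, and agree that $0\cdot(-\infty)=0$. Here is our main result.

\begin{theo}\label{th:main}
Let $F$ be a potential with $\Ptop(F)<\infty$. For every invariant probability measure $\nu$ and every $\lambda\in[0,1]$,
\[
\delta_\Gamma(F;\lambda\nu)=\PGur(F;\lambda\nu)=\Pvar(F;\lambda\nu)=\lambda P_\nu(F)+(1-\lambda)\Ptop^\infty(F).
\]
Moreover, $P_\nu(F)=\hKS(\nu)+\int F\dd\nu$ in each of the following cases:
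\begin{enumerate}
\item[(a)] $\int F^-\dd\nu<\infty$;
\item[(b)] $\int F^+\dd\nu<\infty$ and $\delta_\Gamma(0)<\infty$.
\end{enumerate}
\end{theo}

If the curvature is bounded from below, then $\delta_\Gamma(0)<\infty$, so that $P_\nu(F)$ is the free energy of $\nu$ whenever $\int F\dd\nu$ makes sense. Denote by $\calM_1^F$ the set of invariant probability measures for which $F^-$ is integrable. The variational part of the theorem answers the question of~\cite{GST}.

\begin{coro}\label{co:escape}
Assume that $\Ptop(F)<\infty$. If $\nu_n\in\calM_1^F$ converge vaguely to $\lambda\nu$, with $\nu$ an invariant probability measure, then
\[
\limsup_{n\to\infty}\Big(\hKS(\nu_n)+\int F\dd\nu_n\Big)\le\lambda P_\nu(F)+(1-\lambda)\Ptop^\infty(F).
\]
For every pair $(\lambda,\nu)$ such that the right hand side is finite, equality holds for some sequence of ergodic measures with compact support converging to $\lambda\nu$.
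\end{coro}

The Gurevi\v{c} part gives a large deviation principle for periodic orbits in which mass is allowed to escape (Corollary~\ref{co:ldp}). We also deduce that $F$ is \emph{strongly positively recurrent}, i.e., $\Ptop^\infty(F)<\Ptop(F)$, exactly when all maximizing sequences of measures are tight (Corollary~\ref{co:spr}). Finally, our two hypotheses are needed.

\begin{prop}\label{pr:examples}
\begin{enumerate}
\item There is a nonpositively curved surface satisfying (A1), but not (A2), for which $\PGur^\infty(0)<\Pvar^\infty(0)$.
\item On every noncompact hyperbolic surface $M$ of finite area, there are continuous maps $F,F':T^1M\to[0,1]$ such that $\Pvar^\infty(F)<\PGur^\infty(F)$, and such that the inequality of Corollary~\ref{co:escape}, written with the free energy of $\nu$ and with $\Pvar^\infty(F')$, fails for $F'$.
\end{enumerate}
\end{prop}

Let us compare these results with recent work. The ordinary variational principle is already known beyond pinched curvature. For $F=0$, see Cavallucci~\cite{Cav} and Liu and Liu~\cite{LL}. Climenhaga, Thompson and Wang~\cite{CTW} prove it for potentials, with a pressure defined by separated sets, in a framework covering unpinched negative curvature and CAT($-1$) spaces. They also obtain a unique equilibrium state for strongly positively recurrent potentials which are bounded above and have the Bowen property, when the entropy is finite. Gibbs measures on CAT($-1$) spaces are studied in~\cite{DT}, and the entropy of a class of noncompact smooth flows in~\cite{FSV}. The analogue of Corollary~\ref{co:escape} with no entropy term is in~\cite{RV2}. For countable Markov shifts and their suspensions, escape of mass, large deviations and equidistribution are treated in~\cite{Vel2,IJV,IRV}. To our knowledge, Theorem~\ref{th:main} and Corollary~\ref{co:escape} are new even for bounded H\"older potentials on hyperbolic surfaces, and the second part of Theorem~\ref{th:infinity} is new in this generality.

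Several of our tools are borrowed. The connecting lemma is a relative of \cite[Section~2]{GST} and of the specification property of~\cite{CTW}. Free semigroups are used as in~\cite{BJ,OP}, and convex duality as in~\cite{Kif}. Proposition~\ref{pr:katok} is Katok's counting argument~\cite{Kat}. The idea of reaching the pressure at infinity by lowering the potential on a compact set appears in \cite{GST,IJV}. Partitions of finite entropy built from return times go back to Ma\~n\'e~\cite{Man}, and returns are labelled by deck transformations in~\cite{LL}. The main new step is Lemma~\ref{le:key}. It bounds the local pressure by a quantity which only involves orbit segments of fixed length starting and ending in a compact set.

\medskip
Section~\ref{sec:geom} contains the geometric preliminaries, and Section~\ref{sec:def} the definitions of the pressures. The three local pressures are compared in Sections~\ref{sec:gur} and~\ref{sec:var}. Theorem~\ref{th:infinity} is proved in Section~\ref{sec:inf} and Theorem~\ref{th:main} in Section~\ref{sec:mass}. Section~\ref{sec:last} is devoted to consequences and counterexamples.

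\section{Nonpositive curvature, geodesic flow}\label{sec:geom}

\subsection{Geometric preliminaries}

We refer to~\cite{Bal} for CAT(0) geometry. Let $\bX=X\cup\partial X$ be the visual compactification. Balls $B(x,r)$ are closed, and $[x,z]$ is the segment or ray from $x\in X$ to $z\in\bX$. Given an origin $o\in X$, we write $|\gamma|=d(o,\gamma o)$. The number of $\gamma$ with $\gamma o$ in a ball of radius $r$ is bounded in terms of $r$ only.

A \emph{line} is an isometric map $v:\R\to X$. The space of lines carries the flow $(g^tv)(s)=v(s+t)$ and the proper distance
\[
d(v,v')=\int_\R d(v(s),v'(s))\,e^{-2|s|}\dd s .
\]
For a Hadamard manifold, it is the unit tangent bundle. The set $\tilde\Omega$ is closed and invariant. By Poincar\'e recurrence, $\Omega$ carries all the finite invariant measures of the quotient flow, so we work on $\Omega$, with the quotient distance. The map $\rho(v)=d(v(0),\Gamma o)$ is proper on $\Omega$. We use the same letter for a function on $\Omega$ and its lift. Functions in $C_c(\Omega)$ are potentials, and so are the H\"older maps of~\cite{GST}.

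Three standard facts will be used throughout.
\begin{itemize}
\item The distance between two geodesics is convex. Hence, if $d(c(0),c'(0))\le D$ and $d(c(t),c'(t'))\le D$ with $t,t'\ge0$, then $|t-t'|\le2D$, and $d(c(s),c'(s))\le3D$ for all $s\in[0,t]$ where both are defined.
\item By the flat strip theorem and (A2), a line at finite Hausdorff distance from a line of $\tilde\Omega$ has the same image. In particular, a hyperbolic element of $\Gamma$ has a single axis.
\item If $x_n\to\xi\in\partial X$ and $[o,z_n]$ passes at bounded distance from $x_n$, then $z_n\to\xi$.
\end{itemize}
Thanks to (A2), Lemmas III.3.1 and III.3.3 of~\cite{Bal} give the following.

\begin{lemm}\label{le:ballmann}
\begin{enumerate}
\item For $v\in\tilde\Omega$ and $\eta>0$, there are disjoint open neighborhoods $W^\pm\subset\bX$ of $v(\pm\infty)$ such that every geodesic from $W^-$ to $W^+$ passes within $\eta$ of $v(0)$.
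\item Let $\gamma\in\Gamma$ be hyperbolic with oriented axis $v$, and let $W^\pm$ be any neighborhoods of $v(\pm\infty)$ in $\bX$. For $n$ large, $\gamma^{n}(\bX\setminus W^-)\subset W^+$ and $\gamma^{-n}(\bX\setminus W^+)\subset W^-$.
\end{enumerate}
\end{lemm}

In the rest of this section, we fix a hyperbolic element $\gamma_*$, with axis $v_*$, endpoints $\xi^\pm$ and translation length $\ell_*$. We take $o=v_*(0)$, and fix $\eta_0\in(0,1]$. Let $U^\pm$ be given by Lemma~\ref{le:ballmann}(1) for $v_*$ and $\eta_0$, and shrunk so as to avoid $B(o,10)$.

\begin{lemm}\label{le:contract}
If an open set $W\subset\bX$ meets $\Lambda$, there are $a,b\in\Gamma$ such that $a^{-1}(\bX\setminus U^+)\subset W$ and $b(\bX\setminus U^-)\subset W$.
\end{lemm}

\begin{proof}
Let $\gamma_no\to\xi\in W\cap\Lambda$. Extracting, assume that $\gamma_n^{-1}o\to\xi'$. By (A1) and Lemma~\ref{le:ballmann}(2), $\Gamma$ does not fix $\xi^-$, so there is $\alpha\in\Gamma$ with $\alpha\xi^-\ne\xi'$. Choose $k$ with $\gamma_*^k\alpha^{-1}\xi'\in U^+$. For $n$ large, the ray $[\gamma_n^{-1}o,\alpha\xi^-]$ passes within $1$ of $\alpha\gamma_*^{-k}o$. Thus $[o,\gamma_n\alpha\xi^-]$ passes at bounded distance from $\gamma_no$, and $\gamma_n\alpha\xi^-\to\xi$. We have found $\beta\in\Gamma$ with $\beta\xi^-\in W$, and $a^{-1}=\beta\gamma_*^{-n}$ works for $n$ large. The construction of $b$ is symmetric.
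\end{proof}

\subsection{Concatenation of orbit segments}\label{ssec:chains}

Set
\[
\Sigma=\{\gamma\in\Gamma\ ;\ \gamma(\bX\setminus U^-)\subset U^+\}=\{\gamma\in\Gamma\ ;\ \gamma^{-1}(\bX\setminus U^+)\subset U^-\}.
\]
This is a semigroup, which contains $\gamma_*^k$ for all $k$ larger than or equal to some $k_0$. For $\gamma\in\Sigma$, we have $\gamma^{\pm1}o\in U^\pm$ and $|\gamma|>10$. Given $\omega=(\gamma_j)\in\Sigma^\Z$, define $w_j$ by $w_0=e$ and $w_{j+1}=w_j\gamma_j$.

\begin{lemm}\label{le:chain}
There are a unique line $v_\omega\in\tilde\Omega$ and increasing times $t_j=t_j(\omega)$, with $t_0=0$, such that $v_\omega(t_j)$ is the point of $v_\omega$ closest to $w_jo$ and $d(v_\omega(t_j),w_jo)\le\eta_0$. This line is the limit of the segments $[w_{-n}o,w_no]$. If $\omega'$ is the shifted sequence, then $g^{t_1}v_\omega=\gamma_0v_{\omega'}$. For $S\subset\Sigma$ finite, $v_\omega$ and $t_1$ are continuous on $S^\Z$.
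\end{lemm}

\begin{proof}
For $i<j<k$, we have $w_j^{-1}w_io\in U^-$ and $w_j^{-1}w_ko\in U^+$. Hence $[w_io,w_ko]$ passes within $\eta_0\le1$ of $w_jo$. Let $s_j$ be the parameter of the point of $[w_{-n}o,w_no]$ closest to $w_jo$. Then $|s_{j+1}-s_j|>8$ and
\[
|s_{j+1}-s_{j-1}|\ge|\gamma_{j-1}|+|\gamma_j|-4\ge|s_j-s_{j-1}|+|s_{j+1}-s_j|-8 .
\]
This forces $(s_j)$ to be monotone. Any accumulation point of these segments is therefore a line as in the statement, and its endpoints are in $\Lambda$. By convexity, two such lines are at finite Hausdorff distance, so they coincide. The other assertions follow from this uniqueness.
\end{proof}

A \emph{segment} is a pair $(v,t)\in\tilde\Omega\times[0,\infty)$. We say that it \emph{$R$-follows} $\gamma\in\Gamma$ if $d(v(0),o)\le R$ and $d(v(t),\gamma o)\le R$. In this case $t$ and $|\gamma|$ differ by at most $2R$.

\begin{prop}[Connecting lemma]\label{pr:connect}
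Let $R>0$ and $\eta\in(0,1]$. There are a finite set $A\subset\Gamma$ and $T_0>0$ with the following property. If $(v,t)$ $R$-follows $\gamma$ and $t\ge T_0$, there are $a,b\in A$ such that $a\gamma b\in\Sigma$ and such that, for every $\omega\in\Sigma^\Z$ with $\gamma_0=a\gamma b$, the line $v_\omega$ passes within $\eta$ of $av(0)$ and of $av(t)$.
\end{prop}

\begin{proof}
The set $\mathcal K=\{v\in\tilde\Omega\,;\,d(v(0),o)\le R\}$ is compact. For $u\in\mathcal K$, let $W^\pm(u)$ be given by Lemma~\ref{le:ballmann}(1) for $\eta/2$. If $v_n\to u$ and $t_n\to\infty$, then $v_n(\pm t_n)\to u(\pm\infty)$. So there is a neighborhood $O(u)$ of $u$ such that, for all $v\in O(u)$ and all $t\geq T(u)$, we have $d(v(0),u(0))\le\eta/2$ and
\begin{equation}\label{eq:cone}
[o,z]\cap B(v(\pm t),2R+1)\ne\emptyset\quad\Longrightarrow\quad z\in W^\pm(u).
\end{equation}
Cover $\mathcal K$ by finitely many sets $O(u_i)$, and let $T_0=\max T(u_i)$. Write $W_i^\pm=W^\pm(u_i)$. By Lemma~\ref{le:contract}, choose $a_i,b_i$ with $a_i^{-1}(\bX\setminus U^+)\subset W_i^-$ and $b_i(\bX\setminus U^-)\subset W_i^+$. These elements form the set $A$.

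Let $(v,t)$ be as in the statement, with $v\in O(u_i)$ and $v'=\gamma^{-1}g^tv\in O(u_j)$. As $\gamma^{-1}o$ is within $R$ of $v'(-t)$, it lies in $W_j^-$. For $z\in W_j^+$, the geodesic $[\gamma^{-1}o,z]$ thus meets $B(o,R+1)$. Hence $[o,\gamma z]$ meets $B(v(t),2R+1)$, and $\gamma z\in W_i^+$ by~\eqref{eq:cone}. Together with the symmetric argument, this shows that
\[
\gamma W_j^+\subset W_i^+\quad\text{and}\quad\gamma^{-1}W_i^-\subset W_j^-.
\]
Take $a=a_i$ and $b=b_j$. Then $a\gamma b(\bX\setminus U^-)\subset aW_i^+\subset a(\bX\setminus W_i^-)\subset U^+$, so $a\gamma b\in\Sigma$. If $\gamma_0=a\gamma b$, the segment $[w_{-n}o,w_no]$ goes from $aW_i^-\subset a\gamma W_j^-$ to $a\gamma W_j^+\subset aW_i^+$. It therefore passes within $\eta$ of $av(0)$ and of $a\gamma v'(0)=av(t)$. Let $n\to\infty$.
\end{proof}

\section{Local pressures and pressures at infinity}\label{sec:def}

Let $\calN$ be the set of Borel measures on $\Omega$ of mass at most $1$, with the vague topology. It is convex and compact. If $(\phi_k)_{k\ge1}$ is dense in the unit ball of $C_c(\Omega)$, the topology is given by the norm $|\mu|_*=\sum2^{-k}|\int\phi_k\dd\mu|$. For a segment $(v,t)$, or for its projection, we write $F(v,t)=\int_0^tF(g^sv)\dd s$. When $t>0$, we denote by $m(v,t)\in\calN$ the uniform probability measure on the projection of the segment.

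A compact subset of $X$ or $M$ is \emph{admissible} if its interior meets an axis or a closed geodesic, respectively. Below, $\sup\emptyset=\log0=-\infty$, and $\inf_{U\ni\mu}$ is an infimum over the neighborhoods of $\mu$ in $\calN$.

\subsection{Geometric pressures}

For $w:\Gamma\to[-\infty,\infty)$, let
\[
\gr(w)=\limsup_{T\to\infty}\frac1T\log\sum_{T-1<|\gamma|\le T}e^{w(\gamma)}.
\]
It is the critical exponent of the series $\sum e^{w(\gamma)-s|\gamma|}$, and does not depend on the width of the window. Let $F_R(\gamma)$ be the supremum of $F(v,t)$ over all segments which $R$-follow $\gamma$. (Weights defined by a supremum are also used in~\cite{DT}.) For $U\subset\calN$, define $F_{R,U}(\gamma)$ in the same way, with the constraint $m(v,t)\in U$. For $\tilde K\subset X$ compact, recall from~\cite{GST} the set
\[
\Gamma_{\tilde K}=\{\gamma\in\Gamma\ ;\ \exists x,y\in\tilde K,\ [x,\gamma y]\cap\Gamma\tilde K\subset\tilde K\cup\gamma\tilde K\}.
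\]

\begin{defi}
We set
\begin{align*}
\delta_\Gamma(F)&=\sup_R\gr(F_R),&\delta_\Gamma(F;U)&=\sup_R\gr(F_{R,U}),&\delta_\Gamma(F;\mu)&=\inf_{U\ni\mu}\delta_\Gamma(F;U),\\
\delta_{\Gamma_{\tilde K}}(F)&=\sup_R\gr(F_R|_{\Gamma_{\tilde K}}),&\delta_\Gamma^\infty(F)&=\inf_{\tilde K\text{ admissible}}\delta_{\Gamma_{\tilde K}}(F).
\end{align*}
\end{defi}

Because of the supremum over $R$, these quantities do not depend on $o$, which we will move freely. In the setting of~\cite{GST}, Lemmas 2.1 and 3.1 of that paper show that $F_R(\gamma)=\int_o^{\gamma o}\tilde F+O(1)$ for $R$ large. By \cite[Section~4.2]{GST}, it makes no difference there to restrict to admissible sets. So we recover the exponents of~\cite{GST}.

\subsection{Gurevi\v{c} and variational pressures}

A periodic orbit $p$ is a closed orbit in $\Omega$ together with a period $\ell(p)>0$, not necessarily minimal. Let $m_p$ be its invariant probability measure. For $K\subset M$ admissible and $c>0$, let $\calP_K(T-c,T)$ be the set of those $p$ whose projection meets $K$ and such that $T-c<\ell(p)\le T$. Set
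\[
Z_K(U,T)=\sum_{p\in\calP_K(T-c,T),\ m_p\in U}e^{\int_pF},\qquad G_K(U)=\limsup_{T\to\infty}\frac1T\log Z_K(U,T).
\]
The latter does not depend on $c$. Let $U(K,\alpha)$ be the set of measures in $\calN$ giving mass less than $\alpha$ to the part of $\Omega$ above $K$. These sets form a basis of open neighborhoods of $0$.

\begin{defi}
We set
\[
\PGur(F)=G_K(\calN),\qquad\PGur(F;\mu)=\inf_{U\ni\mu}G_K(U),\qquad\PGur^\infty(F)=\inf_{K\text{ admissible}}\ \inf_{\alpha>0}G_K(U(K,\alpha)).
\]
We will see that the first two do not depend on $K$. With $\hKS$ the entropy of $g^1$, we also set
\[
\Pvar(F)=\sup_{\nu\in\calM_1^F}\Big(\hKS(\nu)+\int F\dd\nu\Big),\qquad
\Pvar(F;\mu)=\inf_{U\ni\mu}\ \sup_{\nu\in U\cap\calM_1^F}\Big(\hKS(\nu)+\int F\dd\nu\Big),
\]
and $\Pvar^\infty(F)=\Pvar(F;0)$.
\end{defi}

The three local pressures are upper semicontinuous on $\calN$. Each of them is built from a set function whose value on a finite union is the maximum of its values on the pieces. As $\calN$ is compact, each global pressure is the maximum over $\calN$ of the corresponding local pressure. Moreover, for $\phi\in C_c(\Omega)$ and $s\in\R$,
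\begin{equation}\label{eq:shift}
\delta_\Gamma(F+\phi-s;\mu)=\delta_\Gamma(F;\mu)+\int\phi\dd\mu-s .
\end{equation}

\section{Gurevi\v{c} and geometric local pressures coincide}\label{sec:gur}

This section is devoted to the following result, and to the duality formula which it implies.

\begin{theo}\label{th:gur}
For every admissible $K$ and every $\mu\in\calN$, we have $\PGur(F;\mu)=\delta_\Gamma(F;\mu)$. If $c$ is large enough in terms of $K$, this still holds with $\liminf$ in the definition of $G_K$. Moreover, if $\delta_\Gamma(F;\mu_i)>-\infty$ for $i=1,2$, then
\[
\delta_\Gamma\Big(F;\frac{\mu_1+\mu_2}2\Big)\ge\frac{\delta_\Gamma(F;\mu_1)+\delta_\Gamma(F;\mu_2)}2 .
\]
\end{theo}

We choose $\gamma_*$, $o$ and $\eta_0$ in Section~\ref{sec:geom} so that $B(o,\eta_0)$ projects into $K$. The strategy is to extract from $\Sigma$ a finite alphabet which carries the local pressure, and then to write words in it.

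\begin{lemm}\label{le:alphabet}
Let $\theta<\delta_\Gamma(F;\mu)$ be a real number, and $\epsilon>0$. For some arbitrarily large $T$, there are a finite set $S\subset\Sigma$ and a map $f:S\to\R$ such that
\begin{enumerate}
\item[(i)] $T-1<|\gamma|\le T$ on $S$, and $d(\gamma^{\pm1}o,\gamma'^{\pm1}o)>7$ for $\gamma\ne\gamma'$ in $S$ (with equal signs);
\item[(ii)] $\sum_{\gamma\in S}e^{f(\gamma)}\ge e^{\theta T}$;
\item[(iii)] if $\omega\in\Sigma^\Z$ and $\gamma_0\in S$, then $F(v_\omega,t_1)\ge f(\gamma_0)$ and $|m(v_\omega,t_1)-\mu|_*\le\epsilon$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $U$ be the ball of radius $\epsilon/2$ around $\mu$. Choose $\kappa>0$ and $R$ with $\gr(F_{R,U})>\theta+2\kappa$. Let $\eta>0$ be small, and let $A$ be given by Proposition~\ref{pr:connect}. For some arbitrarily large $T'$, we can choose segments $(v,t)$ with $m(v,t)\in U$, which $R$-follow distinct elements $\gamma$ with $T'-1<|\gamma|\le T'$, and whose weights $e^{F(v,t)}$ add up to at least $e^{(\theta+2\kappa)T'}$.

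Associate with each of them the element $a\gamma b\in\Sigma$. Passing to a subfamily, we can assume that $(a,b)$ is constant and that the $|a\gamma b|$ lie in an interval $(T-1,T]$, with $T-T'$ bounded. The graph joining two elements which violate the separation in (i) has bounded degree, so it can be colored with a bounded number of colors, and we keep the heaviest color. These operations divide the total weight by a constant independent of $T'$. Let $S$ be the resulting set, and $f(a\gamma b)=F(v,t)-\kappa T$. Then (i) and (ii) hold for $T'$ large.

Suppose that $\gamma_0=a\gamma b\in S$. There are $s,s'$ such that $v_\omega(s)$ and $v_\omega(s')$ are within $\eta$ of $av(0)$ and $av(t)$. Both $|s|$ and $|s'-t_1|$ are bounded in terms of $R$ and $A$, so $s<s'$ for $T$ large. By convexity, $d(v_\omega(s+r),av(r))\le3\eta$ for $0\le r\le t$. Hence $d(g^{s+r}v_\omega,ag^rv)\le4\eta$ for $\tau\le r\le t-\tau$, where $\tau$ depends only on $\eta$. The remaining parts of both segments have bounded length and project into a fixed compact set. For any potential $\psi$ with modulus of continuity $\varpi$, we get
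\[
|\psi(v_\omega,t_1)-\psi(v,t)|\le\varpi(4\eta)\,t+O(1).
\]
Apply this to $F$ and to finitely many of the $\phi_k$. If $\eta$ was chosen small enough, (iii) follows for $T$ large.
\end{proof}

If $\gamma_0\in S$, then $t_1\in[T-3,T+2]$ and $d(\gamma_0o,v_\omega(t_1))\le1$. By (i), the line $v_\omega$ determines $\gamma_0$ among the elements of $S$. It then determines the line of the shifted sequence. The same holds for $\gamma_{-1}$. Thus \emph{the letters can be read one after the other on $v_\omega$}, provided that we know to which alphabet each of them belongs.

\begin{proof}[Proof of Theorem~\ref{th:gur}]
Take $R$ such that $K$ lies in the projection of $B(o,R)$. An orbit $p\in\calP_K(T-c,T)$ has a lift $v$ with $d(v(0),o)\le R$, and there is $\gamma$ with $\gamma v=g^{\ell(p)}v$. The segment $(v,\ell(p))$ $R$-follows $\gamma$. As $\gamma$ has a single axis, it determines $p$. Therefore, for all $U\subset\calN$,
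\begin{equation}\label{eq:gurle}
G_K(U)\le\gr(F_{R,U})\le\delta_\Gamma(F;U).
\end{equation}
Let $c\ge\ell_*+4$, let $\theta_i<\delta_\Gamma(F;\mu_i)$ be real numbers, and let $U$ be a neighborhood of $(\mu_1+\mu_2)/2$. We claim that
\begin{equation}\label{eq:gurge}
\liminf_{T\to\infty}\frac1T\log Z_K(U,T)\ge\frac{\theta_1+\theta_2}2 .
\end{equation}
The theorem follows from \eqref{eq:gurle} and \eqref{eq:gurge}, taking $\mu_1=\mu_2$ for the first two assertions.

Let $S_i$, $f_i$ and $T_i\ge1/\epsilon$ be given by Lemma~\ref{le:alphabet}. For $T$ large, set $n_i=\lfloor(T-k_0\ell_*-2)/(2T_i+4)\rfloor$. Consider a word made of $n_1$ letters of $S_1$, then $n_2$ letters of $S_2$, and a last letter $\gamma_*^k$ with $k\ge k_0$. Repeat it periodically to get $\omega$. By Lemma~\ref{le:chain}, the product $\gamma$ of the letters translates $v_\omega$ by $\ell=t_{n_1+n_2+1}$, and $\ell$ differs from $|\gamma|$ by at most $2$. This defines a periodic orbit $p$ which meets $K$. For $k=k_0$, we have $\ell\le T$. When $k$ increases by $1$, $\ell$ changes by at most $\ell_*+4$, and $\ell\to\infty$ with $k$. So we can choose $k$ with $p\in\calP_K(T-c,T)$.

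In what follows, the constants in $O(\cdot)$ do not depend on $\epsilon$. Both $n_iT_i$ and the time spent along the letters of $S_i$ are equal to $T/2+O(\epsilon T)$. The last letter thus takes time $O(\epsilon T)$. During this time the orbit is within $1$ of a translate of $v_*$, hence in the compact set $\{\rho\le\ell_*+1\}$. By (iii), $m_p$ is at distance $O(\epsilon)$ from $(\mu_1+\mu_2)/2$, and $\int_pF$ is at least the sum of the $f_i$ over the letters, minus $O(\epsilon T)$.

Each $p$ comes from $O(T)$ words. Indeed, if $v$ is a lift of $p$, every lift passing within $1$ of $o$ is, up to a time shift, of the form $\alpha^{-1}v$ with $\alpha o$ within $1$ of $v([0,\ell(p)])$. This leaves $O(T)$ choices for $v_\omega$, on which the word can be read. By (ii), for $\epsilon$ small,
\[
Z_K(U,T)\ge\frac1{O(T)}\exp\big(\theta_1n_1T_1+\theta_2n_2T_2-O(\epsilon T)\big).
\]
Letting $T\to\infty$ and then $\epsilon\to0$ proves~\eqref{eq:gurge}.
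\end{proof}

\begin{coro}\label{co:dual}
\begin{enumerate}
\item If $o$ lies on an axis, then for every $R>0$ we have $\delta_\Gamma(F;\mu)=\inf_{U\ni\mu}\gr(F_{R,U})$ and $\delta_\Gamma(F)=\gr(F_R)$.
\item If $\delta_\Gamma(F)<\infty$, the map $\mu\mapsto\delta_\Gamma(F;\mu)$ is concave, and
\begin{equation}\label{eq:dual}
\delta_\Gamma(F;\mu)=\inf_{\phi\in C_c(\Omega)}\Big(\delta_\Gamma(F+\phi)-\int\phi\dd\mu\Big).
\end{equation}
\end{enumerate}
\end{coro}

\begin{proof}
For the first item, apply Theorem~\ref{th:gur} and~\eqref{eq:gurle} to the projection $K$ of $B(o,R)$. For the second one, the map is upper semicontinuous and midpoint concave, hence concave. By~\eqref{eq:shift}, $\delta_\Gamma(F+\phi)=\max_\mu(\delta_\Gamma(F;\mu)+\int\phi\dd\mu)$. So \eqref{eq:dual} is the Fenchel--Moreau theorem for the duality between finite measures and $C_c(\Omega)$.
\end{proof}

\section{Variational and geometric local pressures coincide}\label{sec:var}

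\begin{theo}\label{th:var}
We have $\Pvar(F)=\delta_\Gamma(F)$. If this quantity is finite, then $\Pvar(F;\mu)=\delta_\Gamma(F;\mu)$ for all $\mu\in\calN$.
\end{theo}

We prove a local lower bound and a global upper bound. Duality will localize the latter.

\begin{prop}\label{pr:horseshoe}
If $\theta<\delta_\Gamma(F;\mu)$, every neighborhood of $\mu$ contains an ergodic probability measure $\nu$ with compact support such that $\hKS(\nu)+\int F\dd\nu>\theta$.
\end{prop}

\begin{proof}
Take $S,f,T$ from Lemma~\ref{le:alphabet}, applied to $\epsilon$ and to some $\theta'>\theta$. Let $Z=\sum_Se^f$, and let $\mathbb P$ be the Bernoulli measure on $S^\Z$ with weights $e^{f}/Z$. The map sending $(\omega,r)$ to the projection of $g^rv_\omega$ is a continuous semiconjugacy from the suspension flow with roof $t_1$ to the geodesic flow.

It is boundedly finite-to-one. Indeed, fix a line $v$. If $g^rv_\omega=\alpha v$ with $0\le r<t_1(\omega)$, then $\alpha^{-1}o\in B(v(0),T+3)$, and $\alpha$ determines $v_\omega$ and $r$, hence $\omega$. So this map preserves entropy.

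Let $\nu$ be the image of the normalized suspension of $\mathbb P$. It is ergodic, with compact support. It is an average of the measures $m(v_\omega,t_1)$, so $|\nu-\mu|_*\le\epsilon$. With $\bar t=\int t_1\dd\mathbb P\in[T-3,T+2]$, Abramov's formula gives
\[
\hKS(\nu)+\int F\dd\nu\ge\frac1{\bar t}\Big(\hKS(\mathbb P)+\int f(\gamma_0)\dd\mathbb P\Big)=\frac{\log Z}{\bar t}\ge\frac{\theta'T}{\bar t},
\]
which exceeds $\theta$ for $T$ large.
\end{proof}

\begin{prop}\label{pr:katok}
For every $\nu\in\calM_1^F$, we have $\hKS(\nu)+\int F\dd\nu\le\delta_\Gamma(F)$.
\end{prop}

\begin{proof}
We may assume that there is a real number $s>\delta_\Gamma(F)$. By ergodic decomposition under $g^1$, it suffices to prove that $\hKS(\nu)+\theta\le s$ when $\nu$ is ergodic for $g^1$, the negative part of $F(\cdot,1)$ is integrable, and $\theta<\int F(y,1)\dd\nu(y)$.

Let $\calQ$ be a finite partition of $\Omega$ whose atoms have $\nu$-negligible boundaries. Such partitions suffice to compute the entropy. Let $h$ be the entropy of $g^1$ with respect to $\calQ$, and $\calQ^n=\bigvee_{i<n}g^{-i}\calQ$. Fix $\epsilon>0$. Choose $\kappa>0$ such that $N=\{y\,;\,d(y,\Omega\setminus\calQ(y))\le\kappa\}$ has measure less than $\epsilon$, and $R$ such that $\nu(\rho>R)<1/8$. Let $E_n$ be the set of $y$ such that
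\[
\rho(y)\le R,\quad\rho(g^ny)\le R,\quad F(y,n)\ge\theta n,\quad\#\{i<n\,;\,g^iy\in N\}\le\epsilon n,\quad\nu(\calQ^n(y))\le e^{-n(h-\epsilon)}.
\]
By the Birkhoff and Shannon--McMillan--Breiman theorems, $\nu(E_n)\ge1/2$ for $n$ large.

Each $y\in E_n$ has a lift $v$ such that $(v,n)$ $R$-follows some $\gamma$. Then $F_R(\gamma)\ge\theta n$ and $|\gamma|=n+O(1)$, which leaves $O(e^{(s-\theta)n})$ possibilities for $\gamma$. Fix $\tau$ large in terms of $\kappa$, and cut $B(o,R+\tau)$ into finitely many cells of diameter at most $\kappa/4$. Classify the points of $E_n$ according to $\gamma$ and to the cells containing $v(-\tau)$ and $\gamma^{-1}v(n+\tau)$. By convexity, two points of the same class stay within $\kappa$ of each other during the times $0,\dots,n$. Their itineraries can only differ when the first point is in $N$. So each class meets at most $(\#\calQ)^{\epsilon n}$ atoms of $\calQ^n$. We obtain
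\[
1/2\le O(1)\,e^{(s-\theta)n}(\#\calQ)^{\epsilon n}e^{-n(h-\epsilon)}.
\]
Letting $n\to\infty$ and $\epsilon\to0$ gives $h+\theta\le s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:var}]
Proposition~\ref{pr:horseshoe} gives $\delta_\Gamma(F;\mu)\le\Pvar(F;\mu)$ for all $\mu$. With Proposition~\ref{pr:katok}, this proves the first assertion. Applied to $F+\phi$, Proposition~\ref{pr:katok} yields $\Pvar(F;\mu)\le\delta_\Gamma(F+\phi)-\int\phi\dd\mu$, and we conclude by~\eqref{eq:dual}.
\end{proof}

\section{All pressures at infinity coincide}\label{sec:inf}

In this section, we identify $\delta_\Gamma^\infty(F)$ with the local pressure at the zero measure, and prove Theorem~\ref{th:infinity}.

\begin{lemm}\label{le:excursion}
We have $\delta_\Gamma^\infty(F)\le\delta_\Gamma(F;0)$.
\end{lemm}

\begin{proof}
Fix $r>1$ and $R>0$. We claim that there is $\tau$ such that, if $(v,t)$ $R$-follows some $\gamma\in\Gamma_{B(o,r)}$, then $\rho(g^sv)\ge r-1$ for $\tau\le s\le t-\tau$. Indeed, there is a geodesic segment $c$ from $B(o,r)$ to $B(\gamma o,r)$ which avoids $\Gamma B(o,r)$ except within $2r$ of its ends. It stays within $3(R+r)$ of $v$. If the claim failed, translating by $\Gamma$ and passing to a limit would give a line of $\tilde\Omega$ meeting $B(o,r-1)$, at bounded distance from a line which stays at distance at least $r$ from $o$. This contradicts (A2).

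Let $U$ be a neighborhood of $0$. For $r$ large, it contains all the measures giving mass at most $1/r$ to $\{\rho<r-1\}$. By the claim, for every $R$, we have $F_{R,U}=F_R$ on $\Gamma_{B(o,r)}$ outside a finite set. Hence $\delta_{\Gamma_{B(o,r)}}(F)\le\delta_\Gamma(F;U)$.
\end{proof}

\begin{lemm}\label{le:well}
Let $\tilde K$ be admissible, and let $s>\delta_{\Gamma_{\tilde K}}(F)$ be a real number. There is $\phi\in C_c(\Omega)$ such that $\delta_\Gamma(F+\phi)\le s$.
\end{lemm}

\begin{proof}
Choose $o$ on an axis and $R_0,R>0$ with $B(o,R_0)\subset\tilde K\subset B(o,R)$. Let $E=\Gamma_{\tilde K}\cup\{\gamma\,;\,|\gamma|\le2R+1\}$. The sum $Z=\sum_{\gamma\in E}e^{(F-s)_R(\gamma)}$ is finite. Let $\chi\in C_c(\Omega)$ be nonnegative and equal to $1$ on $\{\rho\le R+1\}$.

Let $(v,t)$ $R_0$-follow $\gamma$, with $t>0$. The set $I$ of times $r\in[0,t]$ such that $v(r)\in\Gamma\tilde K$ is closed, and contains $0$ and $t$. Define $0=r_0<\dots<r_n=t$ as follows: $r_{i+1}$ is the last point of $I\cap(r_i,r_i+1]$ if there is one, and the first point of $I$ after $r_i$ otherwise. Then $r_{i+2}>r_i+1$, so that $\chi(v,t)\ge(n-1)/2$.

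Write $v(r_i)\in\alpha_i\tilde K$ with $\alpha_0=e$ and $\alpha_n=\gamma$. The element $\gamma_i=\alpha_{i-1}^{-1}\alpha_i$ belongs to $E$, and is $R$-followed by a translate of the $i$-th piece of the segment. Therefore $\gamma=\gamma_1\cdots\gamma_n$ and, for $N>0$,
\[
(F-s-2N\chi)(v,t)\le N+\sum_{i=1}^n\big((F-s)_R(\gamma_i)-N\big).
\]
Up to finitely many terms, the sum of $\exp\big((F-s-2N\chi)_{R_0}(\gamma)\big)$ over $\Gamma$ is thus at most $e^N\sum_n(Ze^{-N})^n$. This is finite for $N$ large. By Corollary~\ref{co:dual}(1), $\phi=-2N\chi$ works.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:infinity}]
The equality of the global pressures follows from Theorems~\ref{th:gur} and~\ref{th:var}. By~\eqref{eq:shift}, $\delta_\Gamma(F;0)\le\delta_\Gamma(F+\phi)$ for all $\phi\in C_c(\Omega)$. The two lemmas then give
\begin{equation}\label{eq:zero}
\delta_\Gamma^\infty(F)=\delta_\Gamma(F;0)=\inf_{\phi\in C_c(\Omega)}\delta_\Gamma(F+\phi).
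\end{equation}
By Theorem~\ref{th:gur} and~\eqref{eq:gurle},
\[
\delta_\Gamma(F;0)\le G_K(U(K,\alpha))\le\delta_\Gamma(F;U(K,\alpha)).
\]
Taking the infimum over $K$ and $\alpha$ shows that $\PGur^\infty(F)=\delta_\Gamma(F;0)$. If $\delta_\Gamma(F)$ is finite, then $\Pvar^\infty(F)=\delta_\Gamma(F;0)$ by Theorem~\ref{th:var}. If $\delta_\Gamma(F)=\infty$, then $\delta_\Gamma(F;0)=\infty$ by~\eqref{eq:zero}, and $\Pvar^\infty(F)=\infty$ by Proposition~\ref{pr:horseshoe}.
\end{proof}

\section{Escape of mass}\label{sec:mass}

It remains to compute the local pressure. From now on, $o$ lies on an axis.

The strategy is as follows. We cut a long segment into blocks of length $L$. Some of the blocks which start and end in a given compact set are encoded with the help of an arbitrary probability vector on $\Gamma$. Their cost is a semicontinuous function with compact support, so it passes to vague limits. For a potential of negative pressure, each remaining gap costs only a constant, whatever its length, and this is negligible when $L$ is large. Two different choices of the probability vector will give the two assertions of Theorem~\ref{th:main}.

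\subsection{The main inequality}

For $R,L>0$, consider the relatively compact open set $\Omega_{R,L}=\{\rho<R\}\cap\{\rho\circ g^L<R\}$. Say that $\gamma$ is a \emph{label} of $y\in\Omega_{R,L}$ if $y$ has a lift $v$ with $d(v(0),o)<R$ and $d(v(L),\gamma o)<R$. Every such $y$ has a label, only finitely many elements occur as labels, and each of them does so on an open set. Given a probability vector $q$ on $\Gamma$, let $q^*(y)$ be the maximum of $q$ over the labels of $y$.

\begin{lemm}\label{le:key}
Let $G$ be a potential with $\delta_\Gamma(G)<0$, and let $Z_R=\sum_{\gamma\in\Gamma}e^{G_R(\gamma)}$, which is finite. For all $L$, $q$ and $\mu\in\calN$,
\[
L\,\delta_\Gamma(G;\mu)\le\log Z_R+\int_{\Omega_{R,L}}\big(G(y,L)-\log q^*(y)\big)\dd\mu(y).
\]
\end{lemm}

\begin{proof}
A segment of length $0$ follows $e$, so $Z_R\ge1$. Set $u(y)=\min(0,G(y,L)-\log q^*(y))$ on $\Omega_{R,L}$, and $u=0$ elsewhere. This function is bounded, nonpositive and upper semicontinuous. So, for any $J>\int u\dd\mu$, the set $U=\{m\in\calN\,;\,\int u\dd m<J\}$ is a neighborhood of $\mu$.

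Let $(v,t)$ $R$-follow $\gamma$, with $m(v,t)\in U$. By averaging, there is $r\in[0,L)$ such that
\[
\sum_{j\ge0,\ r+jL<t}u(g^{r+jL}v)\le\frac1L\int_0^tu(g^sv)\dd s\le\frac{tJ}L .
\]
Let $s_1<\dots<s_k$ be those times $r+jL\le t-L$ at which $u<0$. Then $k\le t/L$ and $\sum_iu(g^{s_i}v)\le tJ/L+\|u\|_\infty$. By definition of $u$, there are $\alpha_i,\gamma_i\in\Gamma$ such that $v(s_i)$ and $v(s_i+L)$ are within $R$ of $\alpha_io$ and $\alpha_i\gamma_io$, and
\[
G(g^{s_i}v,L)=u(g^{s_i}v)+\log q(\gamma_i).
\]
The blocks $[s_i,s_i+L]$ leave $k+1$ gaps in $[0,t]$, possibly of length zero. Write $\gamma=\beta_0\gamma_1\beta_1\cdots\gamma_k\beta_k$, where $\alpha_i=\beta_0\gamma_1\cdots\gamma_{i-1}\beta_{i-1}$. A translate of the $i$-th gap $R$-follows $\beta_i$. Hence
\[
e^{G(v,t)}\le e^{tJ/L+\|u\|_\infty}\prod_{i=1}^kq(\gamma_i)\prod_{i=0}^ke^{G_R(\beta_i)}.
\]
The sequence $(\beta_0,\gamma_1,\dots,\beta_k)$ determines $\gamma$. Summing over all such sequences, we get, with a constant $C$ independent of $T$,
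\[
\sum_{T-1<|\gamma|\le T}e^{G_{R,U}(\gamma)}\le Ce^{TJ/L}\sum_{0\le k\le(T+2R)/L}Z_R^{k+1}.
\]
By Corollary~\ref{co:dual}(1), $L\,\delta_\Gamma(G;\mu)\le J+\log Z_R$. Let $J$ decrease to $\int u\dd\mu$.
\end{proof}

\subsection{The contribution of the escaping mass}

\begin{prop}\label{pr:affine}
Assume that $\Ptop(F)<\infty$. For every invariant probability measure $\nu$ and $\lambda\in[0,1]$,
\[
\delta_\Gamma(F;\lambda\nu)=\lambda\,\delta_\Gamma(F;\nu)+(1-\lambda)\Ptop^\infty(F).
\]
\end{prop}

\begin{proof}
By~\eqref{eq:zero}, we may assume that $0<\lambda<1$, and the inequality $\ge$ is the concavity in Corollary~\ref{co:dual}. Let $s>\Ptop^\infty(F)$. By~\eqref{eq:zero} again, there is $\phi\in C_c(\Omega)$ such that $G=F+\phi-s$ satisfies $\delta_\Gamma(G)<0$. We will show that
\begin{equation}\label{eq:homog}
\delta_\Gamma(G;\lambda\nu)\le\lambda\,\delta_\Gamma(G;\nu).
\end{equation}
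By~\eqref{eq:shift}, this reads $\delta_\Gamma(F;\lambda\nu)\le\lambda\delta_\Gamma(F;\nu)+(1-\lambda)s$, which concludes the proof.

Let $\psi\in C_c(\Omega)$ and $s'>\delta_\Gamma(G+\psi)$. Let $q(\gamma)=e^{(G+\psi-s')_R(\gamma)}/Z'$, where the normalizing constant $Z'\ge1$ is finite and independent of $L$. On $\Omega_{R,L}$, we have
\[
G(y,L)-\log q^*(y)\le(s'-\psi)(y,L)+\log Z'.
\]
As $\nu$ is invariant, the complement of $\Omega_{R,L}$ has measure at most $2\nu(\rho\ge R)$. Lemma~\ref{le:key} gives
\[
\delta_\Gamma(G;\lambda\nu)\le\frac{\log(Z_RZ')}L+\lambda\Big(s'-\int\psi\dd\nu\Big)+2\|s'-\psi\|_\infty\,\nu(\rho\ge R).
\]
Let $L\to\infty$, then $R\to\infty$, and take the infimum over $s'$ and $\psi$. By~\eqref{eq:dual}, we get~\eqref{eq:homog}.
\end{proof}

\subsection{The contribution of the remaining mass}

We now relate labels to entropy. Let $\nu$ be an invariant probability measure, and $B=\{\rho<R\}$. Choose a Borel map $y\mapsto\tilde y$ from $B$ to $\tilde\Omega$ such that $\tilde y$ lifts $y$ and $d(\tilde y(0),o)<R$. For $y\in B$ with first return time $n(y)<\infty$ to $B$ under $g^1$, let $\zeta(y)$ be the first element of $\Gamma$, in a fixed enumeration, such that
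\[
g^{n(y)}\tilde y=\zeta(y)\,\tilde{y'},\qquad\text{where }y'=g^{n(y)}y .
\]
Set $\zeta(y)=e$ at all other points of $\Omega$. If $L$ is an integer and $y\in\Omega_{R,L}$, then
\[
\zeta_L(y)=\zeta(y)\zeta(g^1y)\cdots\zeta(g^{L-1}y)
\]
is a label of $y$. We denote by $H(\cdot)$ the Shannon entropy under $\nu$.

\begin{lemm}\label{le:finite}
Assume that some potential $F_0$ satisfies $\delta_\Gamma(F_0)<\infty$ and $\int F_0^-\dd\nu<\infty$. Then $H(\zeta)<\infty$, and $\limsup_{L\to\infty}H(\zeta_L)/L\le\hKS(\nu)$.
\end{lemm}

\begin{proof}
Subtracting a constant, we may assume that $\delta_\Gamma(F_0)<0$. Let $q_0=e^{(F_0)_R}/Z$, normalized to be a probability vector. For almost every $y\in B$, the segment $(\tilde y,n(y))$ $R$-follows $\zeta(y)$, so that $(F_0)_R(\zeta(y))\ge-F_0^-(y,n(y))$. Moreover, $(F_0)_R(e)\ge0$. By Gibbs' inequality and Kac's formula,
\[
H(\zeta)\le-\int\log q_0(\zeta)\dd\nu\le\log Z+\int_BF_0^-(y,n(y))\dd\nu\le\log Z+\int F_0^-\dd\nu<\infty .
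\]
The second assertion follows, since $\zeta_L$ is a function of $\zeta,\dots,\zeta\circ g^{L-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By~\eqref{eq:dual}, $P_\nu(F)=\delta_\Gamma(F;\nu)$. The first assertion thus follows from Theorems~\ref{th:gur} and~\ref{th:var} and Proposition~\ref{pr:affine}.

Assume (a) or (b). Subtracting a constant, we may suppose that $\delta_\Gamma(F)<0$. By Proposition~\ref{pr:katok}, both $\hKS(\nu)$ and $\int F^+\dd\nu$ are finite. The inequality $\hKS(\nu)+\int F\dd\nu\le P_\nu(F)$ is trivial if $\int F\dd\nu=-\infty$. Otherwise, it follows from Proposition~\ref{pr:katok} applied to $F+\phi$.

For the converse, Lemma~\ref{le:finite} applies with $F_0=F$ in case (a), and with $F_0=0$ in case (b). Let $q$ be the law of $\zeta_L$. Then $-\int_{\Omega_{R,L}}\log q^*\dd\nu\le H(\zeta_L)$. For $N>0$, we have $F\le\max(F,-N)$, and therefore
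\[
\frac1L\int_{\Omega_{R,L}}F(y,L)\dd\nu\le\int\max(F,-N)\dd\nu+2N\nu(\rho\ge R).
\]
Apply Lemma~\ref{le:key} with $G=F$ and let $L\to\infty$, to get
\[
\delta_\Gamma(F;\nu)\le\hKS(\nu)+\int\max(F,-N)\dd\nu+2N\nu(\rho\ge R).
\]
It remains to let $R\to\infty$ and then $N\to\infty$.
\end{proof}

\begin{rema}
Assume that $\delta_\Gamma(0)<\infty$. Refine $\zeta$ by the set $\Omega\setminus B$ and by a finite partition of $B$ on whose atoms the lifts $\tilde y$ are $\epsilon$-close on $[-1,1]$. This partition has finite entropy. If $y$ and $g^ny$ lie in $B$, and $y'$ has the same itinerary as $y$ at the times $0,\dots,n$, then by convexity the lifts of $y$ and $y'$ are $\epsilon$-close on $[-1,n+1]$. Such a partition is obtained in the appendix of~\cite{GST} from an estimate on the injectivity radius, and its existence for general good orbifolds is the step left open there.
\end{rema}

\section{Consequences and counterexamples}\label{sec:last}

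\subsection{Large deviations and strong positive recurrence}

\begin{proof}[Proof of Corollary~\ref{co:escape}]
The left hand side is at most $\Pvar(F;\lambda\nu)$, which is computed in Theorem~\ref{th:main}. A sequence realizing equality is given by Proposition~\ref{pr:horseshoe}.
\end{proof}

Assume that $\Ptop(F)<\infty$. Set $\Phi(\lambda\nu)=\lambda P_\nu(F)+(1-\lambda)\Ptop^\infty(F)$ for $\nu$ an invariant probability measure, and $\Phi(\mu)=-\infty$ if $\mu\in\calN$ is not invariant. As invariant measures form a closed set, $\Phi$ is the common value of the local pressures on all of $\calN$.

\begin{coro}\label{co:ldp}
Let $K$ be admissible and $c$ large enough. For every $E\subset\calN$,
\[
\sup_{\operatorname{int}E}\Phi\le\liminf_{T\to\infty}\frac1T\log Z_K(E,T)\le\limsup_{T\to\infty}\frac1T\log Z_K(E,T)\le\sup_{\overline E}\Phi .
\]
\end{coro}

\begin{proof}
The lower bound is the $\liminf$ version of Theorem~\ref{th:gur}. The upper bound follows from the $\limsup$ version and the compactness of $\overline E$.
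\end{proof}

\begin{coro}\label{co:spr}
A potential $F$ with finite pressure is strongly positively recurrent if and only if every sequence in $\calM_1^F$ whose free energies tend to $\Ptop(F)$ is tight. In this case, the accumulation points of such sequences are equilibrium states, provided that $F$ is bounded below, or that $F$ is bounded above and $\delta_\Gamma(0)<\infty$.
\end{coro}

\begin{proof}
An accumulation point $\lambda\nu$ satisfies $\Ptop(F)\le\lambda P_\nu(F)+(1-\lambda)\Ptop^\infty(F)$, and $P_\nu(F)\le\Ptop(F)$. If $\Ptop^\infty(F)<\Ptop(F)$, this forces $\lambda=1$ and $P_\nu(F)=\Ptop(F)$. Tightness follows, and cases (a) and (b) of Theorem~\ref{th:main} give the last assertion. If $\Ptop^\infty(F)=\Ptop(F)$, the definition of $\Pvar^\infty(F)$ provides a maximizing sequence converging to $0$.
\end{proof}

\subsection{The hypotheses cannot be dropped}

We conclude with the proof of Proposition~\ref{pr:examples}.

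\medskip
\emph{Flat strips.} Take a nonpositively curved punctured torus whose end is a flat half-cylinder. The closed geodesics around the cylinder escape to infinity, so $\Pvar^\infty(0)\ge0$. Let $K$ be the complement of an open sub-half-cylinder. Every closed geodesic which meets $K$ is contained in $K$, so $\PGur^\infty(0)=-\infty$.

\medskip
Let now $M$ be a noncompact hyperbolic surface of finite area. Then $\Omega=T^1M$, $\Ptop(0)=1$, and $\Ptop^\infty(0)=1/2$ is the critical exponent of the parabolic subgroups~\cite{ST}.

\medskip
\emph{Construction of $F$.} Let $(K_k)_{k\geq1}$ be a sequence of balls of $M$ such that every nonempty open set contains a ball which occurs infinitely often. By Theorem~\ref{th:main}, there are $T_k\ge k$ and finite sets $\calP_k\subset\calP_{K_k}(T_k-1,T_k)$, of cardinality at least $e^{(1/2-1/k)T_k}$, whose elements satisfy $m_p(\rho\le k)<1/k$. Let $C_k$ be the union of these orbits, and $D_k=C_k\cap\{\rho\ge k\}$.

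Starting from $F_0=0$, we build $F_k=\max(F_{k-1},f)$ with $\Ptop(F_k)<5/4$, where $f\in C_c(\Omega)$ takes values in $[0,1]$, equals $1$ on $D_k$ and is supported in $\{\rho>k-1\}$. To this end, take such maps $f_j$ decreasing to $\mathbf 1_{D_k}$, and suppose that none of them works. Then there are invariant $\mu_j\in\calN$ with $\delta_\Gamma(0;\mu_j)+\int\max(F_{k-1},f_j)\dd\mu_j\ge5/4$. By upper semicontinuity and monotonicity, an accumulation point $\mu$ satisfies
\[
\delta_\Gamma(0;\mu)+\int\max(F_{k-1},\mathbf 1_{D_k})\dd\mu\ge5/4 .
\]
The part of $\mu$ carried by $C_k$ has zero entropy. By Theorem~\ref{th:main}, the left hand side is at most
\[
\mu(C_k)+\mu(\Omega\setminus C_k)\Ptop(F_{k-1})+\tfrac12(1-\mu(\Omega))<5/4,
\]
a contradiction.

The map $F=\sup_kF_k$ is continuous, since the sequence is locally stationary. By monotone convergence, $\Pvar^\infty(F)\le\Pvar(F)\le5/4$. On the other hand, given $K$ and $\alpha$, the orbits of $\calP_k$ are counted in $Z_K(U(K,\alpha),T_k)$, with $c=1$, for infinitely many $k$. They satisfy $\int_pF\ge(1-1/k)(T_k-1)$. Hence $\PGur^\infty(F)\ge3/2$.

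\medskip
\emph{Construction of $F'$.} Fix a periodic orbit $p_0$. By Theorem~\ref{th:main}, there are periodic orbits $p_n$ with $m_{p_n}\to\frac12m_{p_0}$. Let $\chi\in C_c(\Omega)$ be nonnegative and equal to $1$ on $p_0$. The open set
\[
W=\{y\in\Omega\ ;\ \chi(y,t)>t/4\text{ for some }t>0\}
\]
contains $p_n$ for $n$ large, and we discard the other indices. By the maximal ergodic inequality, $\nu(W)\le4\int\chi\dd\nu$ for every invariant probability measure $\nu$.

Choose $r_n\to\infty$, larger than $\max_{p_0}\rho$, slowly enough that $m_{p_n}(\rho\ge r_n)\to1/2$. The set $\bigcup_n(p_n\cap\{\rho\ge r_n\})$ is closed. Let $F':\Omega\to[0,1]$ be continuous, equal to $1$ on this set, and equal to $0$ on $p_0$ and outside $W$. Its integral tends to $0$ along any sequence of invariant measures converging to $0$, so $\Pvar^\infty(F')=1/2$. For the sequence $(m_{p_n})$, the right hand side in Corollary~\ref{co:escape} is therefore $1/4$, whereas the left hand side is at least $1/2$. \qed

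\end{document}
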